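\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theoremLetter}{Theorem}
\renewcommand{\thetheoremLetter}{\Alph{theoremLetter}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\HP}{\mathbf{HP}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\M}{\overline{\mathfrak{M}}}
\newcommand{\Otop}{\mathcal{O}^{\mathrm{top}}}
\newcommand{\Tmf}{\mathrm{Tmf}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\sgn}{\mathrm{sgn}}
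\newcommand{\Eh}{\widehat{E}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}

\title{The gap in topological modular forms\\ via a four-cell complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Gap Theorem, which says that $\pi_n\Tmf=0$ for $-21<n<0$. At the prime $2$ we replace the descent spectral sequence of $\Tmf$ by a much smaller Tate spectral sequence with coefficients in $C\eta\wedge C\nu$. The differentials we need come from the cells of quaternionic projective space.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The spectrum $\Tmf$ is the ring of global sections of the Goerss--Hopkins--Miller sheaf $\Otop$ on the compactified moduli stack of elliptic curves, and $\tmf$ is its connective cover. Calculations with $\tmf$ begin with its homology. To extract this homology from the definition, one has to control the groups that the connective cover discards. The Gap Theorem provides this control.

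\begin{theoremLetter}\label{thm:gap}
If $-21<n<0$, then $\pi_n\Tmf=0$.
\end{theoremLetter}

Carrick, Davies and van Nigtevecht \cite{CDvN} prove this by running the descent spectral sequence (DSS) of $\Tmf$. At the prime $2$ they need differentials of lengths $3$, $5$, $7$, $9$, $11$, $13$ and $23$. These are obtained from a series of hidden extensions and of three- and four-fold Toda brackets in synthetic spectra. The proof given here uses neither that $2$-primary spectral sequence nor a calculation of its $E_2$-page.

\begin{center}
\emph{After smashing with $C\eta\wedge C\nu$, the gap follows from one formula for $d_9$,\\ the vanishing of one $d_{19}$, and a crude vanishing line.}
\end{center}

We do not recover the full DSS, which is the other theorem of \cite{CDvN}. Theorem~\ref{thm:gap} is, however, the input needed for Mathew's calculation of the homology of $\tmf$ \cite{Mathew}.

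\subsection{History}

The homotopy groups of $\tmf$ were found by Hopkins and Mahowald \cite[Chapter~15]{DFHH}. The accounts of Bauer \cite{Bauer}, Konter \cite{Konter} and Bruner--Rognes \cite{BR} rest on the homology of $\tmf$, which Mathew derives from the Gap Theorem. Meier noticed that the literature was therefore circular, and \cite{CDvN} gave the first complete proof. That paper also contains a detailed history.

It is suggested in \cite{CDvN} that the gap might be deducible from the full $K(2)$-local calculation of Duan--Kong--Li--Lu--Wang \cite{DKLLW}. We do not use that calculation, but we take from it the idea of playing a vanishing line against a Tate spectral sequence. The norm argument that produces the vanishing line is due to Duan--Li--Shi \cite{DLS}.

Several other ingredients have precedents. The complex $DA(1)$ is due to Hopkins--Mahowald, and its elliptic homology was identified by Mathew. Writing it as the cofibre of a self-map of $C\eta\wedge C\nu$ doubles a construction of Davis--Mahowald \cite{DM}. Motivic self-maps of this kind are known as $w_1$-self-maps \cite{Andrews,Morris}. Small finite complexes are used to simplify calculations with $\tmf$ in \cite{BBPX,Pham}. Reading differentials from attaching maps is a classical technique; compare \cite{BRdiff}. The link between $\HP^\infty$ and the $x$-coordinate of an elliptic curve is familiar from equivariant elliptic cohomology \cite{LY}. At odd primes we give a minor variant of the usual argument, as found in \cite{Bauer,CDvN}.

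\subsection{The four-cell complex}

Work at the prime $2$ and put $W=C\eta\wedge C\nu$. This complex has a self-map $w$ of degree $5$ with cofibre $DA(1)$, and $\Tmf\wedge DA(1)$ has an evident gap in degrees $-8,\dots,-1$. The self-map has two uses.

First, it makes $\pi_*(\Tmf\wedge W)$ periodic in a range. Together with elementary properties of $\eta$ and $\nu$, this reduces Theorem~\ref{thm:gap} to the vanishing of $\pi_n(\Tmf\wedge W)$ for $n=-8,-6,-2$.

Second, it acts invertibly on the Tate spectral sequence of $\TMF(3)\wedge W$. The group in stem $n$ and filtration $s$ therefore depends only on the \emph{weight} $n-5s$. On the $E_2$-page it is one-dimensional in weights $0,2,4$ modulo $24$, and zero otherwise. A nonzero element in one of our three groups would force a differential from a nonnegative weight to a negative one. After computing $d_9$, a congruence modulo $5$ leaves a single candidate, which we exclude directly.

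\subsection{Outline}

Section~\ref{sec:algebra} constructs $w$ and computes the cohomology of $W$ over the cubic Hopf algebroid. Section~\ref{sec:sphere} sets up the Tate spectral sequence and compares it with quaternionic projective spaces. Section~\ref{sec:two} proves that the three groups above vanish, and Section~\ref{sec:odd} treats the odd primes. Theorem~\ref{thm:gap} is deduced in Section~\ref{sec:proof}.

\subsection{Notation and background}

Spectral sequences are indexed by stem and filtration $(n,s)$, so that $d_r$ has bidegree $(-1,r)$. We write $\doteq$ for equality up to a unit of $\Z_{(p)}$. The stack $\M$ is the open substack of the stack of cubic curves on which $c_4$ or $\Delta$ is invertible. We write $\Tmf[f^{-1}]$ for the sections of $\Otop$ over $\M[f^{-1}]$, so that $\TMF=\Tmf[\Delta^{-1}]$. Sections~\ref{sec:algebra}--\ref{sec:two} are implicitly $2$-local.

Besides the construction of $\Otop$ \cite[Chapter~12]{DFHH} and the standard formulas for Weierstrass curves, we use the following results. None of them depends on the Gap Theorem or on $\pi_*\tmf$.

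\begin{enumerate}
\item[(I)] For every spectrum $X$ one has $\Gamma(\M,\Otop\wedge X)\simeq\Tmf\wedge X$ \cite[Theorems~4.14 and~7.2]{MM}. In particular, we may localise at a prime.
\item[(II)] There is a finite $2$-local spectrum $D=DA(1)$, with cells in dimensions $0$, $2$, $4$, $6$, $6$, $8$, $10$, $12$, whose mod $2$ cohomology is free of rank one over the double of $\mathcal{A}(1)$ \cite[Section~4]{Mathew}.
\item[(III)] A Lubin--Tate spectrum at the prime $2$, with $C_2$ acting by the formal inverse, is Real oriented \cite[Theorem~1.1]{HS}. In the equivariant homotopy of $\MU_{\mathbf{R}}$ one has $a_{\sgn}^7\bar v_2=0$, where $a_V\colon S^0\to S^V$ denotes the Euler class \cite{HK}.
\item[(IV)] We use the stable stems $\pi_n\Sph$ for $n\le5$, and the relations $\langle2,\eta,2\rangle=\eta^2$ and $\nu^4=0$ \cite{Toda}. The relation $\nu^4=0$ already holds on the Adams--Novikov $E_2$-page, where $\nu^3$ is a multiple of $\eta$ \cite[Section~4.4]{Ravenel}.
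\item[(V)] At the prime $3$ we use Toda's relation $\alpha_1\beta_1^3=0$ \cite[Theorem~4.4.22]{Ravenel}, and the cohomology of the stack of cubic curves \cite[Section~5]{Bauer}. The latter is recalled in Section~\ref{sec:odd}.
\end{enumerate}

\section{Finite complexes and the cubic Hopf algebroid}\label{sec:algebra}

\subsection{Even complexes}

Let $A=\Z_{(2)}[a_1,a_3]$, with $|a_i|=2i$, carry the curve $y^2+a_1xy+a_3y=x^3$. Let $\Gamma$ classify the substitutions $x=x'+\rho$, $y=y'+\sigma x'+\tau$ that lead to another curve of this form. Then $\rho=(\sigma^2+a_1\sigma)/3$, and $\Gamma$ is the quotient of $A[\sigma,\tau]$, with $|\sigma|=2$ and $|\tau|=6$, by the relations
\begin{equation}\label{eq:relations}
3\rho^2=a_3\sigma+a_1\rho\sigma+(a_1+2\sigma)\tau,\qquad \rho^3=\tau^2+a_3\tau+a_1\rho\tau.
\end{equation}
It is a free left $A$-module on the $\sigma^i\tau^k$ with $i\le3$ and $k\le1$. The right unit is given by
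\[
\eta_R(a_1)=a_1+2\sigma,\qquad \eta_R(a_3)=a_3+a_1\rho+2\tau,
\]
and the elements $c_4=a_1(a_1^3-24a_3)$ and $\Delta=a_3^3(a_1^3-27a_3)$ are invariant. The graded Hopf algebroid $(A,\Gamma)$ presents the $2$-local stack of cubic curves; see \cite[Sections~3 and~7]{Bauer} or \cite[Section~3]{Mathew}. We write $H^*(N)$ for the cohomology of a comodule $N$. The comodule $\Gamma$ has $H^0(\Gamma)=\eta_R(A)$ and no higher cohomology.

\begin{notation}
An \emph{even complex} is a finite $2$-local spectrum $X$ with cells in even dimensions only. We write $A_*X$ for the comodule $A\otimes_{\MU_*}\MU_*X$. If $g\in\pi_*X$ has even degree, then $[g]\in H^0(A_*X)$ denotes its Hurewicz image. If $g$ has odd degree, then $[g]\in H^1(A_*X)$ denotes the extension given by the cofibre of $g$. We put $h_2=[\nu]$.
\end{notation}

The sheaf $\pi_*(\Otop\wedge X)$ is the restriction to $\M$ of the sheaf defined by $A_*X$ \cite[Section~2]{Mathew}. For $f\in\{c_4,\Delta,c_4\Delta\}$, the DSS of $\Tmf[f^{-1}]\wedge X$ therefore starts from $H^*(A_*X)[f^{-1}]$. A cofibre sequence of even complexes gives a short exact sequence of comodules. The two boundary maps satisfy $[\partial g]=\pm\delta[g]$ for $g$ of even degree.

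The next result is Mathew's. We recall its proof to make clear that it does not use the Gap Theorem.

\begin{proposition}[\cite{Mathew}]\label{prop:D}
There is an isomorphism of comodules $A_*D\cong\Gamma$. Moreover, $\pi_n(\Tmf\wedge D)=0$ for $-8\le n\le-1$.
\end{proposition}

\begin{proof}
Let $I=(2,a_1,a_3)$. The Hopf algebra $\Gamma/I=\F_2[\sigma,\tau]/(\sigma^4,\tau^2)$ acts on the coordinate $z=-x/y$ of the cuspidal cubic by $z\mapsto z+\sigma z^2+\tau z^4$. It is thus the dual of the double of $\mathcal{A}(1)$, and it coacts in the usual way on $A_*X/I=H_*(X;\F_2)$.

Choose an $A$-linear retraction $A_*D\to A$ onto the bottom cell, and let $A_*D\to\Gamma$ be the adjoint comodule map. By (II), the primitives of $A_*D/I$ are spanned by the bottom class. Modulo $I$ our map is therefore injective on primitives, hence injective, hence bijective by a dimension count. It is an isomorphism by Nakayama's lemma.

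The equations $c_4=\Delta=0$ cut out the locus $a_1=a_3=0$ in $\Spec A$. So the DSS of $\Tmf\wedge D$ starts from the cohomology of the weighted projective line $\mathbf{P}(1,3)$. This consists of $A$ in filtration $0$ and $A/(a_1^\infty,a_3^\infty)$ in filtration $1$, which lie in stems $\ge0$ and $\le-9$ respectively.
\end{proof}

\subsection{The self-map}

\begin{proposition}\label{prop:w}
There is a cofibre sequence
\[
\Sigma^5W\xrightarrow{\ w\ }W\longrightarrow D\longrightarrow\Sigma^6W
\]
which identifies $A_*W$ with the submodule $A\{1,\sigma,\sigma^2,\sigma^3\}$ of $\Gamma$.
\end{proposition}

\begin{proof}
We have $H_*(D;\Z_{(2)})=\Gamma/(a_1,a_3)$. Let $W'\to D$ be the $4$-skeleton together with one $6$-cell, chosen to represent $\sigma^3$. For degree reasons $A_*W'=A\{1,\sigma,\sigma^2,\sigma^3\}$. In $\Gamma/I$ the element $\sigma$ is primitive, and the reduced coproduct of $\tau$ is $\sigma\otimes\sigma^2$. Hence $W'$ and $\Sigma^{-6}D/W'$ both have mod $2$ homology isomorphic to the comodule $\F_2[\sigma]/\sigma^4$. In other words, they have cells in dimensions $0,2,4,6$, with $\mathrm{Sq}^2$ nonzero on $H^0$ and $H^4$, and $\mathrm{Sq}^4$ nonzero on $H^0$ and $H^2$. The same is true of $W$.

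It remains to see that there is only one such complex. Its $2$-skeleton is $C\eta$. The group $\pi_3C\eta\cong\Z/4$ is generated by $\nu$, so its $4$-skeleton is $S^0\cup_\eta e^2\cup_\nu e^4$. Since $\pi_4\Sph=\pi_5\Sph=0$, the group $\pi_5$ of this skeleton is $\pi_5(S^2\vee S^4)=\Z/8\{\nu\}\oplus\Z/2\{\eta\}$. The Steenrod operations force the last attaching map to be a unit multiple of $(\nu,\eta)$.
\end{proof}

\subsection{The cohomology of \texorpdfstring{$W$}{W}}

The composite $D\to\Sigma^6W\to\Sigma^6D$ induces a comodule map $\Theta\colon\Gamma\to\Gamma$ of degree $-6$, whose kernel and image are both $A_*W$. After rescaling $w$ by a unit we have $\Theta(\tau)=1$. Let $\lambda\colon\Gamma\to A$ be $\Theta$ followed by the counit. It is $A$-linear, and
\[
\lambda(A_*W)=0,\qquad \lambda(\tau)=1.
\]
On invariants, $\Theta$ is the map $\theta=\lambda\eta_R\colon A\to A$, which is linear over $c_4$ and $\Delta$. The periodic resolution $\Gamma\xrightarrow{\Theta}\Gamma\xrightarrow{\Theta}\cdots$ of $A_*W$ gives
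\begin{equation}\label{eq:resolution}
H^0(A_*W)=\eta_R(\ker\theta),\qquad H^s(A_*W)\cong\ker\theta/\operatorname{im}\theta\quad\text{for }s>0.
\end{equation}
Explicitly, let $h$ be the connecting map of $0\to A_*W\to\Gamma\to\Sigma^6A_*W\to0$. Then $a\in\ker\theta$ corresponds to $h^s\eta_R(a)$.

\begin{proposition}\label{prop:theta}
The group $\ker\theta/\operatorname{im}\theta$ is an $\F_2$-vector space with basis $a_1^i\Delta^k$, where $0\le i\le2$ and $k\ge0$. In particular, $c_4$ acts on it as zero for degree reasons.
\end{proposition}

\begin{proof}
The elements $\rho$ and $\rho\sigma$ lie in $A_*W$. The first relation in \eqref{eq:relations} therefore gives
\begin{equation}\label{eq:lambda}
\lambda(\rho)=0,\qquad \lambda(\rho^2)\equiv a_1 \bmod 2,\qquad \lambda(\rho^3)\equiv0\bmod(2,a_1).
\end{equation}
Modulo $2$ the map $\theta$ is linear over $\F_2[a_1,\Delta]$, and $A/2$ is free over this ring on $1,a_3,a_3^2,a_3^3$. Using $\eta_R(a_3)\equiv a_3+a_1\rho$, we find
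\[
\theta(1)\equiv\theta(a_3)\equiv0,\qquad \theta(a_3^2)\equiv a_1^3,\qquad \theta(a_3^3)\equiv a_1^3(a_3+\varepsilon a_1^3)
\]
for some $\varepsilon\in\F_2$. So the homology of $A/2$ has as a basis the elements $a_1^i\Delta^k$ and $a_1^ia_3\Delta^k$ with $i\le2$.

Let $A'\subseteq A$ be the $\Z_{(2)}$-span of these elements. For $i\le2$, the product $(a_1+2\sigma)^i(a_3+a_1\rho+2\tau)$ is congruent to $2a_1^i\tau$ modulo $A_*W+4\Gamma$. Hence $\theta(a_1^ia_3)\doteq2a_1^i$, while $\theta(a_1^i)=0$. Thus $A'$ is a subcomplex with the stated homology. The inclusion $A'\to A$ is a map of degreewise finitely generated free complexes, and it is a quasi-isomorphism modulo $2$. It is therefore a quasi-isomorphism.
\end{proof}

\begin{corollary}\label{cor:c4}
The homotopy groups of $\Tmf[c_4^{-1}]\wedge W$ and of $\Tmf[(c_4\Delta)^{-1}]\wedge W$ are concentrated in even degrees.
\end{corollary}

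\begin{proof}
Both descent spectral sequences are concentrated in filtration $0$.
\end{proof}

\begin{notation}\label{not:f}
The $2$-cell and the $4$-cell of $W$ are attached by maps of order $2$ and $4$. For $i=0,1,2$ we can therefore choose $f_i\in\pi_{2i}W$ of degree $2^i$ on the $2i$-cell. The invariants of $\Gamma$ in degree $2i$ are the multiples of $(a_1+2\sigma)^i$, so after rescaling by units we have $[f_i]=\eta_R(a_1^i)$. The classes $f_0$ and $f_1$ come from $C\eta\wedge S^0\subset C\eta\wedge C\nu$, so that
\[
\nu f_0=\nu f_1=0.
\]
\end{notation}

\section{Information from quaternionic projective space}\label{sec:sphere}

\subsection{The Tate spectral sequence}

Let $R=\TMF(3)$ and $G=\mathrm{SL}_2(\F_3)$, and let $\zeta$ be a primitive cube root of unity. The Weil pairing makes $\Spec\pi_0R$ a $G$-torsor over $\M[\Delta^{-1}]\otimes\Z[\zeta]$. Hence $R^{hG}$ is a free $\TMF$-module on $1$ and $\zeta$, and for an even complex $X$ we have
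\begin{equation}\label{eq:group}
H^*(G;R_*X)\cong H^*(A_*X)[\Delta^{-1}]\otimes\Z[\zeta].
\end{equation}

Embed $G$ in the unit quaternions $S^3\subset\HH$ as the binary tetrahedral group, and choose a $G$-CW structure on $S^3$. For $0\le i\le4$, let $K_i$ be the unreduced suspension of its $(i-1)$-skeleton, so that $K_0=S^0$ and $K_4=S^{\HH}$. Put $K_{4k+i}=S^{k\HH}\wedge K_i$ for $k\in\Z$. The tower
\[
F^s(X)=\map(K_s,R\wedge X)^{hG},\qquad s\in\Z,
\]
defines the Tate spectral sequence \cite{GM}, with $\Eh_2^{n,s}(X)=\widehat H^s(G;R_{n+s}X)$. These groups vanish when $n+s$ is odd, so only differentials of odd length occur. We use the following standard properties.
\begin{itemize}
\item The $E_1$-page is $4$-periodic in $s$. On the $E_2$-page, this periodicity is multiplication by the invertible Euler class $e\in\Eh_2^{-4,4}(\Sph)$.
\item The part $s\ge0$ of the tower defines the homotopy fixed point spectral sequence (HFPSS) of $F^0(X)=(R\wedge X)^{hG}$. In positive filtration the two spectral sequences have the same $E_2$-page and the same cycles. The boundaries in the HFPSS are those that come from filtration $\ge0$.
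\item For $g\in\pi_*X$, the class $[g]$ is a permanent cycle. Up to sign it represents the image of $g$ in $\pi_*F^0(X)$.
\item Both spectral sequences are modules over the HFPSS of $R\wedge\End(X)$. In particular, their differentials are $\Z[\zeta]$-linear.
\end{itemize}

\subsection{Differentials from attaching maps}

Let $S^3$ act trivially on $X$, and put $Q^k(X)=\map(S^{k\HH},X)^{hS^3}$. Restriction to $G$ and the unit of $R$ give a map of towers $Q^k(X)\to F^{4k}(X)$.

For $m\in\Z$ and $\ell\ge0$, let $P_m^\ell$ be the Spanier--Whitehead dual of the Thom spectrum of $-m$ times the tautological bundle on $\HP^\ell$. It has cells in dimensions $4m,4m-4,\dots,4m-4\ell$, and
\[
Q^{-m}(X)/Q^{-m+\ell+1}(X)\simeq P_m^\ell\wedge X.
\]
We have $P_m^0=S^{4m}$, and there are cofibre sequences $S^{4m-4\ell}\to P_m^\ell\to P_m^{\ell-1}$.

\begin{lemma}\label{lem:compare}
Let $X$ be an even complex.
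\begin{enumerate}
\item[(1)] The map $\Sigma^{-4k}X\simeq Q^k/Q^{k+1}\to F^{4k}/F^{4k+4}$ sends $g\in\pi_*X$ to an element represented by $\pm[g]e^k$, in filtration $4k$ or $4k+1$ according to the parity of $g$.
\item[(2)] Let $f\in\pi_{2i}X$ and $\ell\ge1$. Suppose that $f$ lifts to $\phi\in\pi_{2i+4m}(P_m^{\ell-1}\wedge X)$, and let $\partial\phi\in\pi_{2i+4\ell-1}X$ be the obstruction to lifting $\phi$ to $P_m^\ell\wedge X$. Then $[f]e^{-m}$ is a $d_r$-cycle for $r\le4\ell$, and
\[
d_{4\ell+1}\bigl([f]e^{-m}\bigr)=\pm[\partial\phi]\,e^{\ell-m}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=0$ the map in (1) is the composite $X\to F^0\to F^0/F^4$, so the claim is the third property above. In general $F^{4k}/F^{4k+4}=\map(S^{k\HH}\wedge S^3_+,R\wedge X)^{hG}$. The shearing equivalence $S^{k\HH}\wedge S^3_+\simeq S^{4k}\wedge S^3_+$ is $S^3$-equivariant, respects the skeleta of $S^3$, and induces the periodicity of the $E_1$-page. It reduces (1) to the case $k=0$.

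For (2), map $\phi$ to $F^{-4m}/F^{4\ell-4m}$. By (1), its image is represented by $\pm[f]e^{-m}$. The boundary of this image in $F^{4\ell-4m}/F^{4\ell-4m+4}$ is the image of $\partial\phi$. By (1) again, this has filtration $4\ell-4m+1$ and is represented by $\pm[\partial\phi]e^{\ell-m}$.
\end{proof}

The class $[\partial\phi]=\pm\delta[\phi]$ is purely algebraic, and the next lemma lets us compute it.

\begin{lemma}\label{lem:P}
The comodule $A_*P_m^\ell$ has basis $x^m,x^{m-1},\dots,x^{m-\ell}$, and its coaction is given by the substitution $x'=x-\rho$. Thus the invariants of $\Gamma\otimes_AA_*P_m^\ell$ are the sums
\[
\sum_{k=0}^{\ell}\eta_R(b_k)(x-\rho)^{m-k},\qquad b_k\in A,
\]
expanded in descending powers of $x$ and truncated below $x^{m-\ell}$.
\end{lemma}

\begin{proof}
Let $z$ be the complex orientation. Restriction to $\mathbf{CP}^\infty$ identifies $\MU^*\HP^\infty$ with $\MU^*[[q]]$, where $q=z\cdot[-1](z)$ is the Euler class of the tautological bundle. Under a change of orientation, the Thom class of $-m$ times this bundle transforms like $q^{-m}$. So $\MU_*P_m^\ell$ has basis $q^{-m},\dots,q^{\ell-m}$, and the coaction is given by change of coordinate.

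On our curve $z=-x/y$, and the inverse of $(x,y)$ is $(x,-y-a_1x-a_3)$. Therefore
\[
q=\frac{-x^2}{y^2+a_1xy+a_3y}=-\frac1x,
\]
which proves the first statement. The second is the usual identification of the invariants of $\Gamma\otimes_AN$ with $N$.
\end{proof}

\begin{corollary}\label{cor:h2}
In the HFPSS of $R$ we have $d_3(e)=0$ and $d_5(e)\doteq h_2e^2$. On the $E_2$-page, $h_2^3\neq0$ and $h_2^4=0$.
\end{corollary}

\begin{proof}
The complex $P_{-1}^1$ is dual to $\HP^2$, so its attaching map is a unit multiple of $\nu$. Lemma~\ref{lem:compare} gives the differentials, and Lemma~\ref{lem:P} shows that $h_2$ is, up to a unit, the class of the cocycle $\rho$. The relation $h_2^4=0$ is part of (IV).

To see that $h_2^3\ne0$, restrict to the curve $y^2+y=x^3$ over $\F_4$. Its automorphisms $(\sigma,\tau)$ form the group $Q_8$, and $\rho=\sigma^2$ is a surjective homomorphism $Q_8\to\F_4$. So $\rho$ restricts to $u+\zeta v$ for a basis $u,v$ of $H^1(Q_8;\F_2)$. In the cohomology of $Q_8$ one has $u^3=v^3=0$ and $u^2v=uv^2\ne0$. Hence $(u+\zeta v)^3=u^2v\neq0$.
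\end{proof}

\section{Computations at the prime 2}\label{sec:two}

We now study the Tate spectral sequence of $W$.

\subsection{Page 2}

\begin{definition}
The \emph{weight} of the bidegree $(n,s)$ is $n-5s$.
\end{definition}

The differential $d_r$ lowers weight by $5r+1$. The classes $[f_i]$, $e^{-1}$ and $h_2$ have weights $2i$, $24$ and $-2$. The connecting map $h$ has bidegree $(5,1)$, and so it preserves weight.

\begin{proposition}\label{prop:E2}
The map $h$ acts invertibly on every page $\Eh_r(W)$ and commutes with the differentials. The group $\Eh_2^{n,s}(W)$ is $\F_4$ if its weight is $0$, $2$ or $4$ modulo $24$, and is zero otherwise. The generators of weight $24m+2i$ are the classes $h^k[f_i]e^{-m}$ with $k\in\Z$. All classes of weight $0$ are permanent cycles.
\end{proposition}

\begin{proof}
By \eqref{eq:group} and Proposition~\ref{prop:D}, the groups $\Eh_2^{n,s}(D)$ vanish for $s>0$. By periodicity they vanish for all $s$. Thus $h$ is bijective on $\Eh_2(W)$. The groups are now given by \eqref{eq:resolution} and Proposition~\ref{prop:theta}, which also show that $h[f_i]\neq0$. As $h$ and $e$ are invertible, this gives the generators.

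Up to sign, $h$ is multiplication by the permanent cycle $[w]\in H^1(G;R_6\End(W))$. It therefore commutes with the differentials, and it stays invertible on later pages. The last claim follows because $[f_0]$ is a permanent cycle.
\end{proof}

\subsection{A vanishing line}

The following is a weak form of a theorem of Duan--Li--Shi \cite{DLS}, proved by their method.

\begin{proposition}\label{prop:line}
We have $\Eh_{32}(W)=0$.
\end{proposition}

\begin{proof}
The $K(2)$-localisation $E$ of $R$ is the Lubin--Tate spectrum of the supersingular curve over $\F_4$. The centre $C_2\subset G$ acts on it by the formal inverse. Its homotopy ring is obtained from $\pi_*R$ by the flat base change $\Z_{(2)}[j]\to\Z_2[[j]]$, where $j=c_4^3/\Delta$. Both $2$ and $j$ act as zero on $\Eh_2(W)$. Replacing $R$ by $E$ therefore does not change the spectral sequence, and we make this replacement for the rest of the proof.

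The class $\bar v_2$ is invertible in the Borel $C_2$-spectrum $E$, so (III) gives $a_{\sgn}^7=0$. Since $E$ is an $\mathbf{E}_\infty$-ring with $G$-action, we can apply the norm from $C_2$ to $Q_8$. The representation induced from $\sgn$ is $\HH$, so $a_{\HH}^7=0$ over $Q_8$. As $Q_8$ has odd index in $G$, the same holds over $G$.

This says that the maps $F^{4k+28}\to F^{4k}$ are null. Hence $F^{s+31}\to F^s$ is null for every $s$, which implies the claim.
\end{proof}

\subsection{Pages 3 to 9}

\begin{proposition}\label{prop:d9}
In the Tate spectral sequence of $W$ the differentials $d_3$, $d_5$ and $d_7$ vanish. For all $m\in\Z$ we have $d_9([f_2]e^{-m})=0$ and
\[
d_9\bigl([f_i]e^{-m}\bigr)=\binom m2\,h[f_{i+1}]e^{2-m}\qquad\text{for }i=0,1.
\]
\end{proposition}

\begin{proof}
The differentials $d_3$, $d_7$ and $d_9$ lower weight by $16$, $36$ and $46$. So $d_3$, $d_7$ and $d_9([f_2]e^{-m})$ land in zero groups.

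For the rest we apply Lemma~\ref{lem:compare}\,(2) to $f_i$, either with $\ell=1$ and $i\le2$, or with $\ell=2$ and $i\le1$. In the first case $\phi=f_i$. In the second case $\phi$ exists because the attaching map of $P_m^1$ is a multiple of $\nu$, and $\nu f_i=0$. Regard $A_*W$ as a subcomodule of $\Gamma$. By Lemma~\ref{lem:P}, the class $[\phi]$ is the truncation of an invariant element
\[
\Phi=\eta_R(a_1^i)(x-\rho)^m+\eta_R(c)(x-\rho)^{m-1}\ \in\ \Gamma\otimes_AA_*P_m^\ell,
\]
where $c\in A$ has degree $2i+4$. We take $c=0$ if $\ell=1$.

Let $b\in\Gamma$ be the coefficient of $x^{m-\ell}$ in $\Phi$. Then $\Phi-bx^{m-\ell}$ lifts $[\phi]$ to $A_*W\otimes_AA_*P_m^\ell$, and its coboundary is that of $-bx^{m-\ell}$. Thus $b$ is invariant modulo $A_*W$, so that $\Theta(b)=\eta_R(\lambda(b))$, and
\[
[\partial\phi]=\pm\delta[\phi]=\pm h\,\eta_R(\lambda(b)).
\]
The element $\lambda(b)$ has degree at most $4$. By Proposition~\ref{prop:theta} it is enough to compute it modulo $2$, where $\eta_R(a_1)\equiv a_1$ and \eqref{eq:lambda} applies.

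If $\ell=1$, then $b\equiv ma_1^i\rho$ and $\lambda(b)\equiv0$. By Proposition~\ref{prop:E2} this shows that $d_5=0$.

Now let $\ell=2$. The coefficient $\eta_R(c)-m\eta_R(a_1^i)\rho$ of $x^{m-1}$ lies in $A_*W$. So does $\eta_R(a_1^i)\rho$, because $i\le1$. Hence $\theta(c)=0$. Since $c$ has degree $4$ or $6$, and $\theta(a_1^3)=0$ while $\theta(a_3)=2$, we get $c=Na_1^{i+2}$ for some $N\in\Z_{(2)}$. Therefore
\[
b\equiv\binom m2a_1^i\rho^2+(m-1)Na_1^{i+2}\rho
\qquad\text{and}\qquad
\lambda(b)\equiv\binom m2a_1^{i+1}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:E10}
No nonzero $d_r$ with $r\le9$ goes from a nonnegative weight to a negative weight. The page $\Eh_{10}(W)$ is concentrated in weights $0$, $24$, $52$ and $76$ modulo $96$.
\end{corollary}

\begin{proof}
The nonzero differentials are isomorphisms from weight $24m+2i$ to weight $24(m-2)+2i+2$, where $m\equiv2,3\pmod 4$ and $i=0,1$.
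\end{proof}

\subsection{Page 19}

We need one more fact, namely that the classes of weight $24$ support no $d_{19}$. We will see that such a differential would have to come from $C\eta$, where there is no room for it.

\begin{lemma}\label{lem:Ceta}
In the HFPSS of $R\wedge C\eta$ we have $E_\infty^{3,s}=0$ for $6\le s\le14$. Moreover, the map $\Eh_2^{3,15}(C\eta)\to\Eh_2^{3,15}(W)$ is zero.
\end{lemma}

\begin{proof}
The cofibre sequence $C\eta\to W\to\Sigma^4C\eta$ gives a long exact sequence
\[
\cdots\xrightarrow{h_2}\Eh_2^{n,s}(C\eta)\xrightarrow{\ \iota\ }\Eh_2^{n,s}(W)\xrightarrow{\ p\ }\Eh_2^{n-4,s}(C\eta)\xrightarrow{h_2}\Eh_2^{n-1,s+1}(C\eta)\longrightarrow\cdots.
\]
Read weights modulo $24$. By Proposition~\ref{prop:E2}, multiplication by $h_2$ on $\Eh_2(C\eta)$ is injective on weights $2,4,\dots,18$, and it maps weight $8$ onto weight $6$. Since $h_2^4=0$, it follows that $\Eh_2(C\eta)$ vanishes in weights $6,8,\dots,18$. The bidegrees $(3,7)$, $(3,9)$ and $(3,13)$ have weights $16$, $6$ and $10$. Only $(3,11)$ and $(3,15)$ remain to be considered.

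Choose $\tilde\nu\in\pi_5C\eta$ projecting to $\nu$ on the top cell, and put $\xi=h_2^2[\tilde\nu]\in\Eh_2^{11,3}(C\eta)$. This class projects to $h_2^3$, so it is nonzero by Corollary~\ref{cor:h2}. The map
\[
p\colon\F_4\cong\Eh_2^{15,3}(W)\longrightarrow\Eh_2^{11,3}(C\eta)
\]
is surjective, because the next group in the sequence has weight $18$. It is therefore an isomorphism, and $\xi$ spans its target.

It follows that $\iota$ vanishes in bidegree $(15,3)$. Multiplying by $e^3$, it vanishes in bidegree $(3,15)$. It also follows that $\Eh_2^{3,11}(C\eta)$ is spanned by $\xi e^2$. As $h_2[\tilde\nu]$ is a permanent cycle, Corollary~\ref{cor:h2} gives $d_5(h_2[\tilde\nu]e)\doteq\xi e^2$ in the HFPSS.
\end{proof}

\begin{proposition}\label{prop:d19}
The differential $d_{19}$ vanishes on the classes of weight $24$ in $\Eh_{19}(W)$.
\end{proposition}

\begin{proof}
It suffices to treat $[f_0]e^{-1}$, which has filtration $-4$. By Lemma~\ref{lem:compare}\,(1), it represents the image in $\pi_4(F^{-4}(W)/F^0(W))$ of a generator of $\pi_4(Q^{-1}(\Sph)/Q^0(\Sph))$. Let $\gamma\in\pi_3Q^0(\Sph)$ be the boundary of this generator. It is enough to show that the image of $\gamma$ in $\pi_3F^0(W)$ has filtration at least $16$.

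The spectrum $Q^0(\Sph)=\map(\HP^\infty_+,\Sph)$ splits as $\Sph\vee Q^1(\Sph)$. Write $\gamma=\gamma_0+\gamma_1$ accordingly. The element $\gamma_0\in\pi_3\Sph$ is a multiple of $\nu$, so it maps to zero in $W$.

By Lemma~\ref{lem:compare}\,(1), the image of $\gamma_1$ in $\pi_3F^0(\Sph)$ is represented in filtration $5$ by $[g]e$ for some $g\in\pi_7\Sph$. We claim that $[g]=0$. In degree $8$ the ring $A$ has basis $c_4$ and $a_1a_3$, and $a_1a_3$ is not invariant modulo $2$. So every invariant of $A/2$ in this degree lifts to an invariant of $A$, and $H^1(A)$ has no torsion in this degree. Since $g$ is torsion, the claim follows.

Thus the image of $\gamma_1$ in $\pi_3F^0(\Sph)$ has filtration at least $6$. By Lemma~\ref{lem:Ceta}, its image in $\pi_3F^0(C\eta)$ has filtration at least $15$, and its image in $\pi_3F^0(W)$ has filtration at least $16$.
\end{proof}

\subsection{Three vanishing groups}

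\begin{proposition}\label{prop:inject}
For $n\in\{-8,-6,-2\}$, the map $\pi_n(\TMF\wedge W)\to R_nW$ is injective.
\end{proposition}

\begin{proof}
The spectrum $\TMF$ is a summand of $R^{hG}$. By Proposition~\ref{prop:line}, the HFPSS of $R\wedge W$ degenerates at a finite page, so it converges strongly. We must therefore show that its groups $E_\infty^{n,s}$ vanish for $s>0$.

Suppose that one of them contains a nonzero class. In the Tate spectral sequence this class is a permanent cycle which is not hit from filtration $\ge0$. By Proposition~\ref{prop:line}, it is hit by a $d_r$ with $s<r\le31$. The target of this differential has weight $\mu'=n-5s<0$. Its source has weight $\mu=\mu'+5r+1\ge n+6\ge-2$, and so $\mu\ge0$ by Proposition~\ref{prop:E2}. By Corollary~\ref{cor:E10}, both weights occur on the $E_{10}$-page. The weights between $-132$ and $84$ that occur there are as follows.
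\[
\begin{array}{c|ccccc|cccc}
\text{weight}&-116&-96&-72&-44&-20&0&24&52&76\\ \hline
\text{residue modulo }5&4&4&3&1&0&0&4&2&1
\end{array}
\]
We have $\mu-\mu'\le156$. Modulo $5$ we have $\mu\equiv\mu'+1$ and $\mu'\equiv n\equiv2$, $3$ or $4$. The table shows that $\mu'\le-72$. Hence $\mu\le84$, and the table shows that $\mu$ is $0$ or $24$.

The case $\mu=0$ is impossible by Proposition~\ref{prop:E2}. If $\mu=24$, then $\mu'\ge-132$ and $\mu'\equiv3\pmod5$. So $\mu'=-72$ and $r=19$, which contradicts Proposition~\ref{prop:d19}.
\end{proof}

\begin{corollary}\label{cor:three}
For $n\in\{-8,-6,-2\}$ we have $\pi_n(\Tmf\wedge W)=0$.
\end{corollary}

\begin{proof}
By Propositions~\ref{prop:D} and~\ref{prop:w}, every element of this group has the form $wg$, where $g$ has odd degree. The image of $g$ in $R_*W$ is zero, so $wg$ maps to zero in $\TMF\wedge W$ by Proposition~\ref{prop:inject}. By Corollary~\ref{cor:c4}, the element $g$ maps to zero in $\Tmf[c_4^{-1}]\wedge W$, and hence so does $wg$. The Mayer--Vietoris sequence now shows that $wg$ comes from $\pi_{n+1}(\Tmf[(c_4\Delta)^{-1}]\wedge W)$. This group is zero, again by Corollary~\ref{cor:c4}.
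\end{proof}

\section{Computations away from the prime 2}\label{sec:odd}

\subsection{The prime 3}

We work $3$-locally and recall the cohomology of the stack of cubic curves from \cite[Sections~3 and~5]{Bauer}. In filtration $0$ it is the ring of modular forms, which is free over $\Z_{(3)}[c_4,\Delta]$ on $1$ and $c_6$. In positive filtration it agrees with $\F_3[\alpha,\beta,\Delta]/(\alpha^2)$ and is killed by $c_4$. Here $\alpha$ and $\beta=\langle\alpha,\alpha,\alpha\rangle$ have bidegrees $(3,1)$ and $(10,2)$. They are the images of the Adams--Novikov classes of $\alpha_1$ and $\beta_1=\langle\alpha_1,\alpha_1,\alpha_1\rangle$, and so they represent these elements in the DSS of $\TMF$.

\begin{lemma}\label{lem:three}
In the DSS of $\TMF_{(3)}$ we have $d_5(\beta^i\Delta^k)=\pm k\alpha\beta^{i+2}\Delta^{k-1}$ and $d_5(\alpha\beta^i\Delta^k)=0$. For $k\equiv2\pmod3$ there is a nonzero differential $d_9(\alpha\beta^i\Delta^k)=\pm\beta^{i+5}\Delta^{k-2}$.
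\end{lemma}

\begin{proof}
All internal degrees are divisible by $4$, so $d_r=0$ unless $r\equiv1\pmod4$. By Toda's relation, the class $\alpha\beta^3$ in bidegree $(33,7)$ is a boundary. The only possible source is $\beta\Delta$. Hence $d_5(\Delta)=\pm\alpha\beta^2$, and the Leibniz rule gives the formulas for $d_5$.

In the sphere we also have
\[
\beta_1^7\in\beta_1^3\langle\alpha_1,\alpha_1,\alpha_1\rangle\beta_1^3=\pm\langle\beta_1^3,\alpha_1,\alpha_1\rangle\alpha_1\beta_1^3=0.
\]
So $\beta^7$, in bidegree $(70,14)$, is a boundary. The only possible source is $\alpha\beta^2\Delta^2$, whence $d_9(\alpha\Delta^2)=\pm\beta^5$. The unit $\Delta^3$ is a $d_5$-cycle, and it is a $d_9$-cycle because $E_2^{71,9}=0$. This gives the formula for $d_9$. Its targets are nonzero on $E_9$, because $d_5$ vanishes on odd stems.
\end{proof}

\begin{proposition}\label{prop:p3}
We have $\pi_n\Tmf_{(3)}=0$ for $-21<n<0$.
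\end{proposition}

\begin{proof}
Consider the Mayer--Vietoris sequence in sheaf cohomology for the cover of $\M$ by $\M[c_4^{-1}]$ and $\M[\Delta^{-1}]$. It shows that the map from the DSS of $\Tmf$ to that of $\TMF$ is bijective on $E_2$ in filtrations $\ge2$ and surjective in filtration $1$. The kernel in filtration $1$ is spanned by the boundaries of the elements $c_4^{-a}c_6^\varepsilon\Delta^{-b}$ with $a,b\ge1$ and $\varepsilon\in\{0,1\}$. These lie in stems $\le-21$. The map is thus an isomorphism in positive filtration in all stems $\ge-20$.

Consequently, each nonzero group $E_2^{n,s}$ for $\Tmf$ with $-20\le n\le-1$ is spanned by one monomial $\beta^i\Delta^k$ or $\alpha\beta^i\Delta^k$ with $k<0$. We apply Lemma~\ref{lem:three}.
\begin{itemize}
\item The classes $\beta^i\Delta^k$ with $3\nmid k$, and $\alpha\beta^i\Delta^k$ with $k\equiv2\pmod3$, are not permanent cycles for $\TMF$. So they are not permanent cycles for $\Tmf$.
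\item For the remaining classes $\alpha\beta^i\Delta^k$ we have $k\le-2$, and so $i\ge3$. They are hit by $d_5$ on $\pm\beta^{i-2}\Delta^{k+1}$.
\item For the remaining classes $\beta^i\Delta^k$ we have $k\le-3$, and so $i\ge6$. They are hit by $d_9$ on $\pm\alpha\beta^{i-5}\Delta^{k+2}$.
\end{itemize}
In the last two cases, the source and the targets of all differentials on it lie in the range of isomorphism. These differentials therefore hold for $\Tmf$ as well.

Thus $E_\infty$ vanishes in stems $-20,\dots,-1$. All groups $E_2^{n,s}$ with $-20\le n\le0$ are finite, except for the one generated by the unit. So the DSS converges completely in our range.
\end{proof}

\subsection{The primes greater than 3}

\begin{proposition}\label{prop:p5}
For $p\ge5$ we have $\pi_n\Tmf_{(p)}=0$ for $-21<n<0$.
\end{proposition}

\begin{proof}
The stack $\M_{(p)}$ is the weighted projective line $\mathbf{P}(4,6)$. The $E_2$-page of the DSS consists of $\Z_{(p)}[c_4,c_6]$ in filtration $0$ and $\Z_{(p)}[c_4,c_6]/(c_4^\infty,c_6^\infty)$ in filtration $1$. These lie in stems $\ge0$ and $\le-21$ respectively.
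\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to pass from $\Tmf\wedge W$ to $\Tmf$ at the prime $2$. The following lemma removes the factor $C\eta$, and it turns three consecutive vanishing groups into five.

\begin{lemma}\label{lem:eta}
Let $Y$ be a spectrum with $\pi_n(Y\wedge C\eta)=0$ for $k-1\le n\le k+1$. Then $\pi_nY=0$ for $k-3\le n\le k+1$.
\end{lemma}

\begin{proof}
By the long exact sequence, multiplication by $\eta$ gives maps
\[
\pi_{k-3}Y\hookrightarrow\pi_{k-2}Y\xrightarrow{\ \cong\ }\pi_{k-1}Y\xrightarrow{\ \cong\ }\pi_kY\twoheadrightarrow\pi_{k+1}Y.
\]
Since $2\eta=0$, all five groups are killed by $2$. For $g\in\pi_{k-2}Y$ we therefore have
\[
\eta^2g\in\langle2,\eta,2\rangle g=2\langle\eta,2,g\rangle\subseteq2\pi_kY=0.
\]
So the three middle groups vanish, and with them the outer two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
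By Propositions~\ref{prop:p3} and~\ref{prop:p5}, we may localise at $2$. Propositions~\ref{prop:D} and~\ref{prop:w} show that
\[
w\colon\pi_{n-5}(\Tmf\wedge W)\longrightarrow\pi_n(\Tmf\wedge W)
\]
is bijective for $-8\le n\le-2$ and surjective for $n=-1$. Starting from Corollary~\ref{cor:three}, we find that $\pi_n(\Tmf\wedge W)$ vanishes for
\[
n\in\{-13,-12,-11\}\cup\{-8,-7,-6\}\cup\{-3,-2,-1\}.
\]
Apply Lemma~\ref{lem:eta} to $Y=\Tmf\wedge C\nu$ with $k=-12,-7,-2$. It gives $\pi_n(\Tmf\wedge C\nu)=0$ for $-15\le n\le-1$.

It follows that $\nu\colon\pi_n\Tmf\to\pi_{n+3}\Tmf$ is injective for $-19\le n\le-5$ and surjective for $-18\le n\le-4$. Since $\nu^4=0$, injectivity shows that $\pi_n\Tmf=0$ for $-19\le n\le-14$. Surjectivity extends this to $-19\le n\le-1$.

Finally, let $D'$ be the $10$-skeleton of $D$, so that $D/D'=S^{12}$. There is an exact sequence
\[
\pi_{-8}(\Tmf\wedge D)\longrightarrow\pi_{-20}\Tmf\longrightarrow\pi_{-9}(\Tmf\wedge D').
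\]
The first group vanishes by Proposition~\ref{prop:D}. The last is built from subquotients of the groups $\pi_n\Tmf$ with $-19\le n\le-9$, so it vanishes too. Hence $\pi_{-20}\Tmf=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Andrews} M.~Andrews, \emph{New families in the homotopy of the motivic sphere spectrum}, Proc. Amer. Math. Soc. 146 (2018).

\bibitem{Bauer} T.~Bauer, \emph{Computation of the homotopy of the spectrum tmf}, Geom. Topol. Monogr. 13 (2008), 11--40.

\bibitem{BBPX} A.~Beaudry, I.~Bobkova, V.-C.~Pham and Z.~Xu, \emph{The topological modular forms of $\mathbb{R}P^2$ and $\mathbb{R}P^2\wedge\mathbb{C}P^2$}, arXiv:2103.10953.

\bibitem{BRdiff} R.~R.~Bruner and J.~Rognes, \emph{Differentials in the homological homotopy fixed point spectral sequence}, Algebr. Geom. Topol. 5 (2005).

\bibitem{BR} R.~R.~Bruner and J.~Rognes, \emph{The Adams spectral sequence for topological modular forms}, Math. Surveys Monogr. 253, Amer. Math. Soc., 2021.

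\bibitem{CDvN} C.~Carrick, J.~M.~Davies and S.~van Nigtevecht, \emph{The descent spectral sequence for topological modular forms}, arXiv:2412.01640.

\bibitem{DM} D.~M.~Davis and M.~Mahowald, \emph{$v_1$- and $v_2$-periodicity in stable homotopy theory}, Amer. J. Math. 103 (1981).

\bibitem{DFHH} C.~L.~Douglas, J.~Francis, A.~G.~Henriques and M.~A.~Hill (eds.), \emph{Topological modular forms}, Math. Surveys Monogr. 201, Amer. Math. Soc., 2014.

\bibitem{DKLLW} Z.~Duan, H.~J.~Kong, G.~Li, Y.~Lu and G.~Wang, \emph{$RO(G)$-graded homotopy fixed point spectral sequence for height $2$ Morava $E$-theory}, arXiv:2209.01830.

\bibitem{DLS} Z.~Duan, G.~Li and X.~D.~Shi, \emph{Vanishing lines in chromatic homotopy theory}, Geom. Topol. 29 (2025), 903--930.

\bibitem{GM} J.~P.~C.~Greenlees and J.~P.~May, \emph{Generalized Tate cohomology}, Mem. Amer. Math. Soc. 113 (1995), no.~543.

\bibitem{HS} J.~Hahn and X.~D.~Shi, \emph{Real orientations of Lubin--Tate spectra}, Invent. Math. 221 (2020); arXiv:1707.03413.

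\bibitem{HK} P.~Hu and I.~Kriz, \emph{Real-oriented homotopy theory and an analogue of the Adams--Novikov spectral sequence}, Topology 40 (2001).

\bibitem{Konter} J.~Konter, \emph{The homotopy groups of the spectrum Tmf}, arXiv:1212.3656.

\bibitem{LY} Y.-H.~Lin and M.~Yamashita, \emph{Topological elliptic genera I}, preprint, 2024.

\bibitem{Mathew} A.~Mathew, \emph{The homology of tmf}, Homology Homotopy Appl. 18 (2016); arXiv:1305.6100.

\bibitem{MM} A.~Mathew and L.~Meier, \emph{Affineness and chromatic homotopy theory}, J. Topol. 8 (2015).

\bibitem{Morris} J.~Morris, \emph{A $\mathbb{C}$-motivic $w_1$-self-map of periodicity $1$}, arXiv:2610.22651.

\bibitem{Pham} V.-C.~Pham, \emph{Homotopy groups of $E_C^{hG_{24}}\wedge A_1$}, arXiv:1811.04484.

\bibitem{Ravenel} D.~C.~Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, 2nd ed., AMS Chelsea, 2004.

\bibitem{Toda} H.~Toda, \emph{Composition methods in homotopy groups of spheres}, Ann. of Math. Stud. 49, Princeton Univ. Press, 1962.

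\end{thebibliography}

\end{document}
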